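\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\cale}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ghost solutions of the Navier--Stokes equations]{Existence of ghost solutions for the two-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for ghost solutions of the periodic two-dimensional Navier--Stokes equations, that is, for nonstationary solutions on the global attractor with constant energy and enstrophy. An eigenspace of the Stokes operator contains a force with a ghost solution if and only if it is not the first one. For every even eigenvalue we obtain ghost solutions at all Reynolds numbers above $7.5$ outside a discrete set. We also treat arbitrary flat tori.
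\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

In this paper we determine the eigenspaces of the Stokes operator which contain a force $g$ such that the Navier--Stokes equations
\begin{align}\label{NSE}
\left\{
\begin{array}{l}
\partial_t u + (u \cdot \nabla) u + \nabla \varpi = \nu \Delta u + g \medskip
\\ \operatorname{div} u = 0, \quad \int u \, dx = 0
\end{array}
\right.
\end{align}
on the square torus $(\bbr / 2\pi\bbz)^2$ have a ghost solution. Here $\nu > 0$ is the viscosity, $\varpi$ is the pressure, and $g$ is a time independent, divergence free vector field with $-\Delta g = \lambda g$, where $\lambda > 0$. The global attractor of (\ref{NSE}) is formed by the solutions which are defined and bounded in $L^2$ on the whole time axis. Such a solution is called a \emph{ghost solution} if it is not stationary, although its energy $\| u(t) \|_{L^2}^2$ and its enstrophy $\| \nabla u(t) \|_{L^2}^2$ are constant.

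Ghost solutions were introduced by Foias, Jolly and Yang \cite{FJY}, and they owe their name to the fact that their existence was hypothetical. For $\lambda = 1$ there are none, because the attractor is a single point; see \cite{Marchioro}. Tian and Zhang \cite{TZ} state the existence for $\lambda > 1$ as an open problem. They describe geometric properties which all ghost solutions would share, and for $\lambda = 2$ they exclude the subclass of so-called chained ghost solutions.

We will work with the Kolmogorov forces
\begin{align}\label{force}
g_{k,R}(x) = \nu^2 R \, |k|^2 \cos(k \cdot x) \, k^{\perp}, \quad \text{where } k \neq 0, \ k^{\perp} = (-k_2,k_1), \ R > 0,
\end{align}
for which $\lambda = |k|^2$. The parameter $R$ is the Reynolds number $\max |u_0| / (\nu |k|)$ of the stationary solution $u_0 = \nu R \cos(k \cdot x) k^{\perp}$. Since (\ref{force}) is invariant under translations along $k^{\perp}$, we may look for travelling waves $u(t,x) = u(0,x+tc)$. All Sobolev norms of such a wave are constant. The task is to construct waves which do move.

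Much is known about the stability of $u_0$. The analysis by continued fractions goes back to Meshalkin and Sinai \cite{MS}, and the secondary flows which Iudovich \cite{Iudovich} derived from it are stationary. For arbitrary $k$, the linearized equation splits along the lines $p + \bbz k$, each of which has at most two points in the open disc of radius $|k|$; see \cite{DMW} for the inviscid problem, and \cite{Vasudevan} for real unstable eigenvalues of the viscous problem on lines with one such point. For $k$ parallel to an axis, the neutral and oscillatory modes of symmetric lines have been studied in \cite{Thess,Liu}, and Chen and Price \cite{CP1,CP2} obtained Hopf bifurcations from them, in \cite{CP1} by combining analysis with computations; see also the account in \cite{Chen}. A simple Hopf bifurcation in a translation invariant class produces travelling waves. Hence, for these special wave vectors and near the threshold, those papers already point to ghost solutions, a connection which seems to have gone unnoticed.

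Far from the threshold, travelling waves have been computed numerically; see \cite{CK,Farazmand}. Computer-assisted proofs yield time-periodic solutions under steady forcing at or near particular viscosities \cite{AK,BBLV}, and recently also chaos for a Kolmogorov force \cite{Cadiot}. We are not aware of an earlier proof that moving waves exist for general wave vectors, or for a fixed wave vector and arbitrarily large Reynolds numbers.

Let us outline our main results. They involve a universal constant $R_* \in (5.7,7.5)$, and their proofs do not use a computer.
\begin{itemize}
\item For \emph{every} $k \in \bbz^2$ with $|k| > 1$ there is $R > 0$ such that the force $g_{k,R}$ has a ghost solution. Thus, the eigenspace of $\lambda$ contains a force with a ghost solution if and only if $\lambda > 1$; see Theorem~\ref{thm-1}.

\item If $|k|^2$ is even, then $g_{k,R}$ has a ghost solution for \emph{all} $R > R_*$ outside a locally finite set, which does not depend on $k$; see Theorem~\ref{thm-2}. This covers the eigenvalue $\lambda = 2$ considered in \cite{TZ}.

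\item On every flat torus and for \emph{every} $R > R_*$, all but finitely many forces $g_{k,R}$ have ghost solutions, and their number modulo translations grows at least like $|k|^2$; see Theorem~\ref{thm-3}.
\end{itemize}
We do not decide whether the exceptional set in the second result is empty, nor whether this result extends to odd $|k|^2$.

The waves will have their Fourier modes in a lattice $\bbz p + \bbz k$, and after rescaling only the complex number $z = p/k$ matters. If $|z| < 1$ and $|z-1| < 1$, then the neutral modes on the line $p + \bbz k$ are the zeros of a function $D = 1 + PQ$ of the frequency and the viscosity. We exclude zeros with vanishing frequency and compute a winding number of $D$. This gives a bifurcation without any transversality condition. If $\re z = 1/2$, we show that a suitable symmetry class contains exactly one neutral mode. Consequently, the analytic curve of waves which starts there cannot close up, and it reaches arbitrarily large Reynolds numbers. The wave speed is analytic along this curve, and so its zeros are isolated. The continuation method is that of Dancer \cite{Dancer} and of Buffoni and Toland \cite{BT}.

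We proceed in the following order. Section~\ref{sec-waves} contains the equation for the wave profiles, and Section~\ref{sec-linear} the analysis of its linearization. The three main results are proved in Sections~\ref{sec-existence}, \ref{sec-global} and \ref{sec-tori}. Appendix~\ref{app} supplies the continuation result in the form in which we need it.

\section{Travelling waves for Kolmogorov forces}\label{sec-waves}

In this section we reduce the construction of ghost solutions to an elliptic equation. We identify $\bbr^2$ with $\bbc$. Let $\Gamma \subset \bbr^2$ be a lattice. We consider (\ref{NSE}) on the flat torus whose characters are $e^{i p \cdot x}$, $p \in \Gamma$. The square torus corresponds to $\Gamma = \bbz^2 = \bbz[i]$.

Let $H^s$ be the Sobolev space of real functions
\begin{align*}
w(\xi,\eta) = \sum_{(m,n) \neq (0,0)} w_{m,n} e^{i(m\xi + n\eta)}
\end{align*}
with mean zero on $(\bbr/2\pi\bbz)^2$. We set $X := H^2$, $Y := H^0$,
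\begin{align*}
\langle v,w \rangle := \sum v_{m,n} \overline{w_{m,n}} \quad \text{and} \quad \{ v,w \} := v_{\xi} w_{\eta} - v_{\eta} w_{\xi}.
\end{align*}
The trilinear form $\langle \{ \cdot,\cdot \},\cdot \rangle$ is alternating. For $z \in \bbc$ with $\im z > 0$ we put
\begin{align*}
\kappa_{m,n} := |mz+n|^2 \quad \text{and} \quad \rho_{m,n} := 1 - 1/\kappa_{m,n},
\end{align*}
and we denote by $A : H^{s+2} \to H^s$ the isomorphism which multiplies $w_{m,n}$ by $\kappa_{m,n}$. For $\tau \in \bbr$ and $\epsilon > 0$ we define $L = L(\tau,\epsilon)$ and $B$ by
\begin{align*}
L w := \epsilon A w + \tau w_{\xi} + 2 \cos \eta \, (w - A^{-1} w)_{\xi} \quad \text{and} \quad B(w) := \{ A^{-1} w, w \}.
\end{align*}
The operator $L : X \to Y$ is a compact perturbation of $\epsilon A$, and hence Fredholm of index zero. Since $H^2 \subset L^{\infty}$, the quadratic mapping $B : H^1 \to Y$ is bounded and continuous. In terms of Fourier coefficients,
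\begin{align}\label{L-Fourier}
(Lw)_{m,n} = (\epsilon \kappa_{m,n} + im\tau) w_{m,n} + im ( \rho_{m,n-1} w_{m,n-1} + \rho_{m,n+1} w_{m,n+1} )
\end{align}
for $m \neq 0$, and $(Lw)_{0,n} = \epsilon n^2 w_{0,n}$.

\begin{definition}
Let $R > 0$. The pair $(z,R)$ \emph{admits a wave} if there are $\tau \neq 0$ and $w \in X$ with $w_{1,0} \neq 0$ such that
\begin{align}\label{profile}
L(\tau,\epsilon) w + B(w) = 0, \quad \text{where } \epsilon = \frac{2}{R \im z}.
\end{align}
\end{definition}

\begin{proposition}\label{prop-ghost}
Let $k,p \in \Gamma \setminus \{ 0 \}$ and $z = p/k$. Suppose that $\im z > 0$ and that $(z,R)$ admits a wave. Then the force $g_{k,R}$ has a ghost solution, which is a smooth, time-periodic travelling wave. Its Fourier coefficients vanish outside $\bbz p + \bbz k$, and the coefficient at $p$ does not vanish.
\end{proposition}

\begin{proof}
If $w \in H^s$ for an integer $s \geq 2$, then (\ref{profile}) gives $Aw \in H^{s-1}$. Hence $w$ is smooth. We set
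\begin{align}\label{Psi-W}
\Psi := -2 \sin \eta + A^{-1} w \quad \text{and} \quad W := A \Psi = -2 \sin \eta + w.
\end{align}
Then (\ref{profile}) reads
\begin{align}\label{profile-2}
\tau W_{\xi} + \{ \Psi,W \} + \epsilon A w = 0.
\end{align}
With $\Omega := \nu |k|^2 \tau / \epsilon$ we define
\begin{align*}
\psi(t,x) := \frac{\nu R}{2} \Psi(p \cdot x + \Omega t, k \cdot x) \quad \text{and} \quad u := (\partial_2 \psi, -\partial_1 \psi).
\end{align*}
The vorticity of $u$ is $\omega = -\Delta \psi = \frac{1}{2} \nu R |k|^2 W$. Let $C := \nu^2 R |k|^4 / (2\epsilon)$. Using $p_2 k_1 - p_1 k_2 = |k|^2 \im z$, we find
\begin{align*}
\partial_t \omega = C \tau W_{\xi}, \quad u \cdot \nabla \omega = C \{ \Psi,W \}, \quad -\nu \Delta \omega - \operatorname{curl} g_{k,R} = C \epsilon A w.
\end{align*}
So $\omega$ satisfies the vorticity equation. As $u$ and $g_{k,R}$ have mean zero, $u$ solves (\ref{NSE}). It has the period $2\pi/|\Omega|$, and $u(t,x) = u(0,x+tc)$, where $k \cdot c = 0$ and $p \cdot c = \Omega$. Thus energy and enstrophy are constant. The Fourier coefficient of $\omega$ at $p$ is a nonzero multiple of $e^{i \Omega t}$, which shows that $u$ is not stationary.
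\end{proof}

The usual balance laws take the following form.

\begin{lemma}\label{lemma-balance}
If $a \in \bbr$ and $w \in X$ satisfy $Lw + aB(w) = 0$, then
\begin{align*}
\sum (\kappa_{m,n} - 1) |w_{m,n}|^2 = 0 \quad \text{and} \quad a^2 \sum \kappa_{m,n} |w_{m,n}|^2 \leq 2.
\end{align*}
\end{lemma}

\begin{proof}
All terms of the equation except $\epsilon A w$ are orthogonal to $w - A^{-1} w$, which gives the identity. The function $aw$ satisfies (\ref{profile-2}), with $aw$ in place of $w$ in (\ref{Psi-W}) and (\ref{profile-2}). Pairing this equation with $W$ yields
\[
\| a A^{1/2} w \|^2 = \langle a A^{1/2} w, 2 \sin \eta \rangle \leq \sqrt{2} \, \| a A^{1/2} w \|. \qedhere
\]
\end{proof}

\section{Neutral modes of the linearized equation}\label{sec-linear}

In this section we study the kernel of $L$. By (\ref{L-Fourier}) the rows $m$ can be treated separately, and the row $-m$ is determined by the row $m$. First, we show that a moving neutral mode needs two indices with $\kappa_{m,n} < 1$; for the classical case of this fact see \cite{MS}.

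\begin{lemma}\label{lemma-one}
Let $m \geq 1$ and $\tau \neq 0$, and suppose that $\kappa_{m,n} < 1$ for at most one $n$. If $w \in X$ and $(Lw)_{m,n} = 0$ for all $n$, then $w_{m,n} = 0$ for all $n$.
\end{lemma}

\begin{proof}
We drop the index $m$ and set $q_n := \rho_n w_n$. The sum $\sum (q_{n-1} + q_{n+1}) \overline{q_n}$ is real, and $\sum (-1)^n (q_{n-1} + q_{n+1}) \overline{q_n}$ is purely imaginary. We multiply (\ref{L-Fourier}) by $\overline{q_n}$ and by $(-1)^n \overline{q_n}$, sum over $n$, and take the real and the imaginary part, respectively. This gives
\begin{align*}
\sum \kappa_n \rho_n |w_n|^2 = 0 \quad \text{and} \quad \sum (-1)^n \rho_n |w_n|^2 = 0.
\end{align*}
If $\kappa_j < 1$ for some $j$, then $\kappa_n \geq 1$ and $\rho_n \geq 0$ for $n \neq j$, and therefore
\begin{align*}
|\rho_j| |w_j|^2 \leq \sum_{n \neq j} \rho_n |w_n|^2 \leq \sum_{n \neq j} \kappa_n \rho_n |w_n|^2 = \kappa_j |\rho_j| |w_j|^2,
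\end{align*}
so that $w_j = 0$. In any case, the first identity now implies $q = 0$, and then (\ref{L-Fourier}) gives $w_n = 0$ for all $n$.
\end{proof}

From now on we assume
\begin{align}\label{lens}
\im z > 0, \quad |z| < 1 \quad \text{and} \quad |z-1| < 1,
\end{align}
and we write $\kappa_n := \kappa_{1,n}$ and $\rho_n := \rho_{1,n}$. Since $0 < \re z < 1$, we have $\kappa_n < 1$ for $n \in \{ 0,-1 \}$ and $\kappa_n > 1$ otherwise. We set
\begin{align*}
b_n := \frac{\epsilon \kappa_n + i\tau}{\rho_n} \quad \text{and} \quad d_n := \frac{\kappa_n}{|\rho_n|} = \frac{\kappa_n^2}{|\kappa_n - 1|}.
\end{align*}
For $n \notin \{ 0,-1 \}$ we have $\re b_n = \epsilon d_n$ and $d_n \geq 4$. With $q_n = \rho_n w_{1,n}$, the equation $(Lw)_{1,n} = 0$ becomes
\begin{align}\label{recurrence}
b_n q_n + i (q_{n-1} + q_{n+1}) = 0.
\end{align}
We consider it in the space $\ell_2^2$ of sequences with $\sum (1+n^2)^2 |q_n|^2 < \infty$. For $j \geq 1$ let $T_j : \ell_2^2 \to \ell^2$ act on sequences $(q_n)_{n \geq j}$ by the left-hand side of (\ref{recurrence}), with $q_{j-1} := 0$. It is a compact perturbation of its invertible diagonal part, and
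\begin{align}\label{accretive}
\re \sum_{n \geq j} (T_j q)_n \overline{q_n} = \epsilon \sum_{n \geq j} d_n |q_n|^2.
\end{align}
Hence $T_j$ is an isomorphism. Denoting by $e_j$ the unit sequence, we define
\begin{align*}
f_j := (T_j^{-1} e_j)_j.
\end{align*}
For $j \leq -2$ we define $T_j$ and $f_j$ in the same way, using sequences $(q_n)_{n \leq j}$. The $f_j$ are the continued fractions of \cite{MS}. They are real analytic functions of $(\tau,\epsilon)$.

\begin{lemma}\label{lemma-fractions}
For $j \geq 1$ the following holds, and the mirrored assertions hold for $j \leq -2$.
\begin{enumerate}
\item With $q = T_j^{-1} e_j$ we have $\re f_j = \epsilon \sum_{n \geq j} d_n |q_n|^2 > 0$.
\item Given $q_{j-1}$, the equations (\ref{recurrence}) for $n \geq j$ have a unique solution in $\ell_2^2$, and $q_j = -i f_j q_{j-1}$.
\item We have $1/f_j = b_j + f_{j+1}$ and $|f_j| < 1/(\epsilon d_j) \leq 1/(4\epsilon)$.
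\item We have $f_j(-\tau,\epsilon) = \overline{f_j(\tau,\epsilon)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from (\ref{accretive}), and the equations in (2) say $T_j q = -i q_{j-1} e_j$. For $q = T_j^{-1} e_j$ we have $b_j q_j + i q_{j+1} = 1$ and $q_{j+1} = -i f_{j+1} q_j$. This gives the identity in (3), and the estimate follows from $\re (1/f_j) > \epsilon d_j$. Finally, replacing $\tau$ by $-\tau$ turns $q_n$ into $(-1)^{n-j} \overline{q_n}$.
\end{proof}

We introduce the functions
\begin{align}\label{PQD}
P := \epsilon d_0 + \frac{i\tau}{|\rho_0|} - f_1, \quad Q := \epsilon d_{-1} + \frac{i\tau}{|\rho_{-1}|} - f_{-2}, \quad D := 1 + PQ.
\end{align}
They are real for $\tau = 0$.

\begin{lemma}\label{lemma-D}
Given $q_0$, there is a unique sequence $q \in \ell_2^2$ which satisfies (\ref{recurrence}) for all $n \neq -1$. We have $q_{-1} = -iPq_0$, and for $n = -1$ the left-hand side of (\ref{recurrence}) equals $iDq_0$.
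\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-fractions}, the equations with $n \notin \{ 0,-1 \}$ determine $q$ from $q_0$ and $q_{-1}$. The left-hand sides for $n = 0$ and $n = -1$ then become $-Pq_0 + iq_{-1}$ and $-Qq_{-1} + iq_0$.
\end{proof}

Next, we exclude inviscid neutral modes. The proof uses the classical factorization of Rayleigh's equation; cf. \cite{DR}.

\begin{lemma}\label{lemma-Rayleigh}
Let $\tau \in \bbr$ and $w \in \ell^2(\bbz)$ satisfy $\tau w_n + \rho_{n-1} w_{n-1} + \rho_{n+1} w_{n+1} = 0$ for all $n$. Then $w = 0$.
\end{lemma}

\begin{proof}
We write $z = \beta + i\alpha$ and define
\begin{align*}
\omega(\eta) := \sum w_n e^{i(\beta + n)\eta} \quad \text{and} \quad \psi(\eta) := \sum \kappa_n^{-1} w_n e^{i(\beta + n)\eta}.
\end{align*}
Then $\psi \in H^2_{\rm loc}(\bbr) \subset C^1(\bbr)$ and $\omega = \alpha^2 \psi - \psi''$. With $V(\eta) := \tau + 2 \cos \eta$, the hypothesis says $V \omega = 2 \cos \eta \, \psi = -V'' \psi$. If $\tau = 0$, then $\omega = \psi$, and $w = 0$ because no $\kappa_n$ equals one.

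Let $\tau \neq 0$. The function $N := V \psi' - V' \psi$ satisfies $N' = \alpha^2 V \psi$. Hence, where $V \neq 0$, we have
\begin{align}\label{Picone}
\big( N \overline{\psi} / V \big)' = \alpha^2 |\psi|^2 + |N|^2 / V^2.
\end{align}
If $V$ has no zero, then $N \overline{\psi} / V$ is periodic, and integration over a period gives $\psi = 0$. Otherwise, let $V(\eta_0) = 0$. Since $\cos \eta_0 \neq 0$ and $\omega \in L^2_{\rm loc}$, we have $\psi(\eta_0) = 0$, and thus $N(\eta_0) = 0$. Near $\eta_0$ the function $|V|$ is monotone on either side, so that $|N(\eta)| \leq C |\eta - \eta_0| |V(\eta)|$. Therefore $N \overline{\psi} / V$ tends to zero at every zero of $V$. Integrating (\ref{Picone}) between consecutive zeros gives $\psi = 0$.
\end{proof}

\begin{proposition}\label{prop-winding}
Suppose that $D(0,\epsilon) \neq 0$ for all $\epsilon > 0$. Then there is a compact rectangle $K \subset (0,\infty)^2$ in the $(\tau,\epsilon)$-plane such that $D$ has no zero on $\partial K$ and has winding number $\pm 1$ along $\partial K$.
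\end{proposition}

\begin{proof}
For $\theta \in [0,1]$ let $P_{\theta}$, $Q_{\theta}$ and $D_{\theta}$ be given by (\ref{PQD}), with the terms $\epsilon d_0$ and $\epsilon d_{-1}$ multiplied by $\theta$.

\emph{Step 1.} We claim that there is $\epsilon_0 > 0$ with $D_{\theta}(\tau,\epsilon_0) \neq 0$ for all $\tau \in \bbr$ and $\theta \in [0,1]$. As in Lemma~\ref{lemma-D}, a zero of $D_{\theta}$ yields a solution $w \in \ell_2^2$ of
\begin{align}\label{modified}
(\epsilon \theta_n \kappa_n + i\tau) w_n + i (\rho_{n-1} w_{n-1} + \rho_{n+1} w_{n+1}) = 0, \quad n \in \bbz,
\end{align}
with $|w_0|^2 + |w_{-1}|^2 = 1$. Here $\theta_n = \theta$ for $n \in \{ 0,-1 \}$ and $\theta_n = 1$ otherwise. Multiplying by $\rho_n \overline{w_n}$, summing and taking the real part, we get $\sum \theta_n (\kappa_n - 1) |w_n|^2 = 0$. Hence $\| w \|_{\ell^2}$ is bounded by a constant depending only on $z$. By (\ref{modified}) for $n \in \{ 0,-1 \}$, the same is true for $|\tau|$. If the claim were false, we could let $\epsilon \to 0$ along a sequence for which $\tau$ and all $w_n$ converge. The limit would be a nonzero element of $\ell^2$, in contradiction to Lemma~\ref{lemma-Rayleigh}.

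\emph{Step 2.} Since $|f_1|, |f_{-2}| < 1/(4\epsilon)$, we can choose $\epsilon_1 > \epsilon_0$ such that $P$ and $Q$ have positive real part for $\epsilon = \epsilon_1$. Then we choose $\tau_1 > 0$ such that $\im P_{\theta} > 1$ and $\im Q_{\theta} > 1$ for $\tau = \tau_1$, $\epsilon \geq \epsilon_0$ and all $\theta$. Let $J$ be the polygonal path in the $(\theta,\epsilon)$-plane from $(1,\epsilon_1)$ via $(1,\epsilon_0)$ to $(0,\epsilon_0)$. We regard $[0,\tau_1] \times J$ as a rectangle, and on three of its sides we factorize
\begin{align*}
D_{\theta} = Q_{\theta} \cdot (P_{\theta} + 1/Q_{\theta}).
\end{align*}
Both factors start on the positive real axis at $(\tau,\theta,\epsilon) = (0,1,\epsilon_1)$. They lie in the open right half-plane on the side $\epsilon = \epsilon_1$, and in the open upper half-plane on the side $\tau = \tau_1$. On the side $\theta = 0$ they lie in the open left half-plane, because $\re P_0 = -\re f_1$ and $\re Q_0 = -\re f_{-2}$. They end on the negative real axis at $(0,0,\epsilon_0)$. Thus the argument of each factor increases by $\pi$. On the fourth side $\tau = 0$, the function $D_{\theta}$ is real and does not vanish. So the argument of $D_{\theta}$ increases by $2\pi$ along the whole boundary.

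By Step 1 there is no zero in the part of the rectangle where $\epsilon = \epsilon_0$. Hence $D$ has winding number $\pm 1$ along the boundary of $[0,\tau_1] \times [\epsilon_0,\epsilon_1]$. By compactness, $D$ has no zero in $[0,\tau_0] \times [\epsilon_0,\epsilon_1]$ for some $\tau_0 \in (0,\tau_1)$, and we take $K := [\tau_0,\tau_1] \times [\epsilon_0,\epsilon_1]$.
\end{proof}

\section{Existence of ghost solutions for all eigenvalues except the first}\label{sec-existence}

In this section we pass from neutral modes to waves and prove our first main result.

\begin{definition}\label{def-osc}
A number $z$ with (\ref{lens}) is called \emph{oscillatory} if
\begin{enumerate}
\item[(a)] we have $D(0,\epsilon) \neq 0$ for all $\epsilon > 0$, and
\item[(b)] for each $m \geq 2$ there is at most one $n$ with $\kappa_{m,n} < 1$.
\end{enumerate}
\end{definition}

We define the subspaces
\begin{align*}
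X_0 := \{ v \in X : v_{1,0} = 0 \} \quad \text{and} \quad Y_0 := \{ v \in Y : v_{1,-1} = 0 \},
\end{align*}
which have real codimension two, and the orthogonal projection $\Pi : Y \to Y_0$. We also fix the function
\begin{align*}
\varphi := 2 \cos \xi + 2 \cos (\xi - \eta),
\end{align*}
for which $\varphi_{1,0} = \varphi_{1,-1} = 1$.

\begin{lemma}\label{lemma-iso}
Let $z$ be oscillatory and $\tau \neq 0$. Then $\Pi L : X_0 \to Y_0$ is an isomorphism. The unique $w \in \varphi + X_0$ with $\Pi L w = 0$ satisfies $(Lw)_{1,-1} = i \rho_0 D$.
\end{lemma}

\begin{proof}
The operator is Fredholm of index zero. An element of its kernel vanishes in the row $m = 0$, where $L$ is diagonal, in the rows $m \geq 2$ by Lemma~\ref{lemma-one}, and in the row $m = 1$ by Lemma~\ref{lemma-D}. The latter also gives the formula.
\end{proof}

\begin{proposition}\label{prop-local}
If $z$ is oscillatory, then $(z,R)$ admits a wave for some $R > 0$.
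\end{proposition}

\begin{proof}
Let $K$ be the rectangle from Proposition~\ref{prop-winding}. The inverse of $\Pi L : X_0 \to Y_0$ is continuous, and hence bounded, on $K$. By the contraction principle there is $a_0 > 0$ such that
\begin{align*}
v = -(\Pi L)^{-1} \Pi \big( L \varphi + a B(\varphi + v) \big)
\end{align*}
has a solution $v \in X_0$ which depends continuously on $(\tau,\epsilon,a) \in K \times [0,a_0]$. Consider the continuous function
\begin{align*}
h(\tau,\epsilon,a) := \big( L(\varphi + v) + a B(\varphi + v) \big)_{1,-1} \in \bbc.
\end{align*}
By Lemma~\ref{lemma-iso} we have $h(\cdot,\cdot,0) = i \rho_0 D$. So, for small $a > 0$, the function $h(\cdot,\cdot,a)$ has winding number $\pm 1$ along $\partial K$, and it has a zero $(\tau,\epsilon) \in K$. Then $w = a(\varphi + v)$ solves (\ref{profile}) with $R = 2/(\epsilon \im z)$, and we have $\tau > 0$ and $w_{1,0} = a \neq 0$.
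\end{proof}

\begin{lemma}\label{lemma-arithmetic}
For every $k \in \bbz[i]$ with $|k| > 1$ there is $p \in \bbz[i]$ such that $z = p/k$ is oscillatory.
\end{lemma}

\begin{proof}
We begin with sufficient conditions for (a) and (b). For $\tau = 0$ we have $P = \epsilon d_0 - f_1$ and $Q = \epsilon d_{-1} - f_{-2}$, where $0 < f_1,f_{-2} < 1/(4\epsilon)$. Therefore
\begin{align}\label{PQ-bound}
|PQ| < d_{-1}/4 \ \text{ if } P < 0 < Q, \quad \text{and} \quad |PQ| < d_0/4 \ \text{ if } Q < 0 < P.
\end{align}
Since $\kappa^2/(1-\kappa) < 4$ for $0 < \kappa \leq 0.91^2 = 0.8281$, condition (a) holds if
\begin{align}\label{suff-a}
\max \{ |z|,|z-1| \} \leq 0.91.
\end{align}
Of two distinct points in $mz + \bbz$, one has real part of modulus at least $1/2$. Hence condition (b) holds if
\begin{align}\label{suff-b}
\im z \geq \sqrt{3}/4.
\end{align}

If $|k|^2$ is even, then $p = (1+i)k/2$ lies in $\bbz[i]$, and $z = (1+i)/2$ satisfies (\ref{suff-a}) and (\ref{suff-b}).

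If $|k|^2 \geq 25$, then the square lattice $k^{-1} \bbz[i]$ has a point $z$ at distance at most $1/\sqrt{50} < 0.142$ from $z_0 = 0.5 + 0.58 i$. As $|z_0| = |z_0 - 1| < 0.766$ and $\sqrt{3}/4 < 0.434$, this point satisfies (\ref{suff-a}) and (\ref{suff-b}).

There remain $|k|^2 \in \{ 5,9,13,17 \}$. Multiplication of $k$ by $i$ does not change $k^{-1} \bbz[i]$. When $k$ is replaced by $\overline{k}$, we replace $z$ by $1 - \overline{z}$. This turns $\kappa_{m,n}$ into $\kappa_{m,-m-n}$ and interchanges $P$ and $Q$, so it preserves (a) and (b). Hence the following four choices suffice:
\begin{align*}
\begin{array}{c|c|c|c|c}
k & p & z & |z|^2 & |z-1|^2 \\ \hline
3+2i & 3i & (6+9i)/13 & 9/13 & 10/13 \\
4+i & 1+3i & (7+11i)/17 & 10/17 & 13/17 \\
2+i & i & (1+2i)/5 & 1/5 & 4/5 \\
3 & 1+2i & (1+2i)/3 & 5/9 & 8/9
\end{array}
\end{align*}
The first two satisfy (\ref{suff-a}) and (\ref{suff-b}). The third satisfies (\ref{suff-a}). It also satisfies (b), because $\kappa_{2,n} = ((2+5n)^2 + 16)/25 < 1$ only for $n = 0$, and $\im (mz) > 1$ for $m \geq 3$.

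The fourth satisfies (\ref{suff-b}), and we verify (a) directly. We have
\begin{align*}
d_1 = \tfrac{400}{99}, \quad d_0 = \tfrac{25}{36}, \quad d_{-1} = \tfrac{64}{9}, \quad d_{-2} = \tfrac{841}{180}, \quad d_{-3} = \tfrac{4624}{531}.
\end{align*}
By (\ref{PQ-bound}) only the case $P < 0 < Q$ has to be considered. Let $\sigma := 4.7 \epsilon^2 + 0.115$. Lemma~\ref{lemma-fractions} gives $\epsilon / f_{-2} < \epsilon^2 d_{-2} + 1/d_{-3} < \sigma$ and $\epsilon f_1 < 1/d_1$. Thus
\begin{align*}
0 < Q/\epsilon < \tfrac{64}{9} - 1/\sigma \quad \text{and} \quad 0 < -\epsilon P < \tfrac{99}{400} - \tfrac{25}{36} \epsilon^2 < 0.265 - 0.147 \sigma.
\end{align*}
Multiplying these bounds and using the inequality of arithmetic and geometric means, we arrive at
\[
|PQ| < \Big( \sqrt{0.265 \cdot 64/9} - \sqrt{0.147} \Big)^2 < (1.38 - 0.38)^2 = 1. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm-1}
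Let $\nu > 0$, and let $\lambda$ be an eigenvalue of the Stokes operator on the square torus. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] Some force in the eigenspace of $\lambda$ has a ghost solution.
\item[(ii)] For every $k \in \bbz^2$ with $|k|^2 = \lambda$ there is $R > 0$ such that $g_{k,R}$ has a ghost solution which is a travelling wave.
\item[(iii)] We have $\lambda > 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (ii): Combine Lemma~\ref{lemma-arithmetic} with Propositions~\ref{prop-local} and \ref{prop-ghost}.

\noindent (ii) $\Rightarrow$ (i): The force $g_{k,R}$ belongs to the eigenspace.

\noindent (i) $\Rightarrow$ (iii): This is known from \cite{Marchioro}, and we recall the argument. Let $\lambda = 1$, and let $u$ be a solution on the attractor with constant energy and enstrophy. Subtracting the energy balance from the enstrophy balance gives $\| \Delta u \|_{L^2} = \| \nabla u \|_{L^2}$. So $u(t)$ lies in the first eigenspace, where the nonlinear term is a gradient. Hence $\partial_t u = -\nu u + g$, and the only solution which is bounded on $\bbr$ is stationary.
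\end{proof}

\section{Ghost solutions for large Reynolds numbers}\label{sec-global}

In this section we continue the waves globally. We assume that
\begin{align*}
z = \tfrac{1}{2} + i\alpha \quad \text{with} \quad \tfrac{1}{2} \leq \alpha < \tfrac{\sqrt{3}}{2}.
\end{align*}
Then (\ref{lens}) and (\ref{suff-b}) hold, and $\kappa_{m,-m-n} = \kappa_{m,n}$. Consequently $P = Q$ and $D = 1 + P^2$. In particular $D(0,\epsilon) \geq 1$, so that $z$ is oscillatory. The resulting equation $P = \pm i$ and the symmetry class below are essentially those of \cite{CP1,CP2}.

\begin{proposition}\label{prop-unique}
The equation $P = i$ has exactly one solution $(\tau_{\alpha},\epsilon_{\alpha})$ in $\bbr \times (0,\infty)$. The real differential of $P$ at this point is invertible, and we have $\tau_{\alpha} \neq 0$ and $\epsilon_{\alpha}^2 < 1/(4d_0)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-winding} the function $D$ has a zero. There $P = \pm i$, and by Lemma~\ref{lemma-fractions} we can achieve $P = i$ by changing the sign of $\tau$. Every solution has $\tau \neq 0$, because $P(0,\epsilon)$ is real. It also satisfies $\epsilon d_0 = \re f_1 < 1/(4\epsilon)$, which is the stated bound.

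We use $\zeta := \epsilon d_0 + i\tau/|\rho_0|$ as a coordinate, so that $P = \zeta - f_1$. With $c_n := d_n/d_0$ we have
\begin{align*}
b_n = c_n \Big( \re \zeta + i \frac{\kappa_0}{\kappa_n} \im \zeta \Big), \quad n \geq 1.
\end{align*}
Let $\zeta$ and $\zeta'$ be solutions, and let $q$ and $q'$ be the corresponding sequences $T_1^{-1} e_1$. The identity $\epsilon d_0 = \re f_1$ and Lemma~\ref{lemma-fractions} give
\begin{align}\label{normalized}
\sum_{n \geq 1} c_n |q_n|^2 = \sum_{n \geq 1} c_n |q_n'|^2 = 1.
\end{align}
Since the matrix of $T_1$ is symmetric, the resolvent identity yields $f_1 - f_1' = -\sum (b_n - b_n') q_n q_n'$. Hence $\delta := \zeta - \zeta' = f_1 - f_1'$ satisfies
\begin{align}\label{delta}
\delta = -\sum_{n \geq 1} c_n \delta_n q_n q_n', \quad \text{where } \delta_n := \re \delta + i \frac{\kappa_0}{\kappa_n} \im \delta.
\end{align}
Likewise, every $\delta$ in the kernel of the differential of $P$ at $\zeta$ satisfies (\ref{delta}) with $q' = q$. So both remaining claims follow once we show that (\ref{delta}) implies $\delta = 0$.

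Suppose that $\delta \neq 0$. We have $|\delta_n| \leq |\delta|$, and $\sum c_n |q_n| |q_n'| \leq 1$ by (\ref{normalized}). Since $q_1 q_1' = f_1 f_1' \neq 0$, equation (\ref{delta}) forces $|\delta_1| = |\delta|$. As $\kappa_0 < \kappa_1$, this means that $\delta$ is real. Now (\ref{delta}) gives $\sum c_n q_n q_n' = -1$, and therefore $\sum c_n |q_n' + \overline{q_n}|^2 = 0$. In particular $\re f_1' = -\re f_1$, which is impossible because both real parts are positive.
\end{proof}

We define the critical Reynolds numbers
\begin{align*}
R_{\alpha} := \frac{2}{\alpha \epsilon_{\alpha}} \quad \text{and} \quad R_* := R_{1/2}.
\end{align*}

\begin{lemma}
We have $5.7 < R_* < 7.5$.
\end{lemma}

\begin{proof}
For $\alpha = 1/2$ we have $d_0 = 1/2$, $\rho_0 = -1$, $c_1 = 25/3$ and $c_2 = 169/11$. At the solution of $P = i$ we write $f_1 = x + iy$. Then $\epsilon = 2x$, $\tau = 1+y$, $b_1 = \frac{5}{3}(5x + i\tau)$ and $R_* = 2/x$. By (\ref{normalized}) we have $|f_1|^2 \leq 3/25 < 0.35^2$, which gives the lower bound and $0.65 < \tau < 1.35$.

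From $b_1 q_1 + i q_2 = 1$, (\ref{normalized}) and the Cauchy--Schwarz inequality we get $1 \leq |b_1|^2/c_1 + 1/c_2$, that is
\begin{align*}
25 x^2 + \tau^2 \geq \tfrac{474}{169} > 2.8.
\end{align*}
Hence $x > 0.19$ and $|f_2| < 1/(c_2 x) < 1$. It follows that $\im (1/f_1) = \frac{5}{3} \tau + \im f_2 > 0$. So $y < 0$ and $0 < \tau < 1$. This improves the estimate to $25 x^2 > 1.8$, whence $x > 0.268$ and $R_* < 7.5$.
\end{proof}

Consider the involution
\begin{align*}
(Sw)(\xi,\eta) := -w(\xi - \eta + \pi, -\eta), \quad \text{that is} \quad (Sw)_{m,-m-n} = (-1)^{m+1} w_{m,n}.
\end{align*}
It commutes with $A$ and $L$. It also commutes with $B$, because the change of variables has determinant $-1$. Furthermore $S \varphi = \varphi$. We denote by $X^S$, $X_0^S$ and $Y^S$ the subspaces of $X$, $X_0$ and $Y$ consisting of the fixed points of $S$. The real analytic mapping
\begin{align*}
F(\tau,\epsilon,a,v) := L(\tau,\epsilon)(\varphi + v) + a B(\varphi + v)
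\end{align*}
from $\bbr \times (0,\infty) \times \bbr \times X_0$ to $Y$ restricts to a mapping
\begin{align*}
F^S : \calu \to Y^S, \quad \text{where } \calu := \bbr \times (0,\infty) \times \bbr \times X_0^S.
\end{align*}
The derivative of $w \mapsto Lw + aB(w)$ is a compact perturbation of $\epsilon A$, and the subspaces $X_0 \subset X$ and $X_0^S \subset X^S$ have codimension two. So the derivatives of $F$ and $F^S$ are Fredholm of index one, and their partial derivatives with respect to $(\tau,\epsilon,v)$ are Fredholm of index zero.

\begin{lemma}\label{lemma-F}
The mappings $F$ and $F^S$ have the following properties:
\begin{enumerate}
\item $F^S$ has exactly one zero with $a = 0$. It is of the form $\chi_{\alpha} = (\tau_{\alpha},\epsilon_{\alpha},0,v_{\alpha})$.
\item At $\chi_{\alpha}$, the partial derivatives of $F$ and $F^S$ with respect to $(\tau,\epsilon,v)$ are isomorphisms.
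\item For every $\epsilon_0 > 0$, the zeros of $F^S$ with $\epsilon \geq \epsilon_0$ form a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $w = \varphi + v$. For $v \in X_0^S$ we have $w_{1,0} = w_{1,-1} = 1$.

(1) If $Lw = 0$, then Lemma~\ref{lemma-D} and $\rho_0 = \rho_{-1}$ give $P = i$. This determines $(\tau,\epsilon)$, and $v$ is unique by Lemma~\ref{lemma-iso}. Conversely, at $(\tau_{\alpha},\epsilon_{\alpha})$ these two lemmas provide a unique $w \in \varphi + X_0$ with $Lw = 0$, and $w_{1,-1} = 1$. Then $Sw$ also belongs to $\varphi + X_0$ and to the kernel of $L$, so that $Sw = w$.

(2) It suffices to prove injectivity for $F$. Near $(\tau_{\alpha},\epsilon_{\alpha})$ let $v(\tau,\epsilon) \in X_0$ be the solution of $\Pi L(\varphi + v) = 0$. Let $(\dot{\tau},\dot{\epsilon},\dot{v})$ be in the kernel. Applying $\Pi$ and Lemma~\ref{lemma-iso}, we find $\dot{v} = dv(\dot{\tau},\dot{\epsilon})$. The Fourier coefficient with index $(1,-1)$ then gives $0 = dD(\dot{\tau},\dot{\epsilon}) = 2i \, dP(\dot{\tau},\dot{\epsilon})$. By Proposition~\ref{prop-unique} we have $\dot{\tau} = \dot{\epsilon} = 0$, and hence $\dot{v} = 0$.

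(3) Since $\alpha \geq 1/2$, we have $\kappa_{m,n} \geq 2$ unless $\pm (m,n)$ is one of $(1,0)$, $(1,-1)$, $(0,1)$ and $(2,-1)$. The symmetry gives $w_{2,-1} = 0$ and $w_{0,-1} = -w_{0,1}$. Thus $w = \mu \sin \eta + \tilde{w}$, where $\mu \in \bbr$ and $\tilde{w} - \varphi$ only contains modes with $\kappa_{m,n} \geq 2$. At a zero of $F^S$, Lemma~\ref{lemma-balance} yields
\begin{align*}
\sum_{\kappa_{m,n} \geq 2} (\kappa_{m,n} - 1) |w_{m,n}|^2 = 4 (1 - \kappa_0) \quad \text{and} \quad 4 \kappa_0 a^2 \leq 2.
\end{align*}
So $a$ is bounded, and $\tilde{w}$ is bounded in $H^1$. Pairing the equation with $\sin \eta$, and using that the trilinear form is alternating, we obtain
\begin{align*}
\epsilon \mu / 2 + a \langle B(\tilde{w}), \sin \eta \rangle = 0.
\end{align*}
Hence $w$ is bounded in $H^1$ for $\epsilon \geq \epsilon_0$. As $w_{1,0} = 1$, the Fourier coefficient of the equation with index $(1,0)$ now bounds $|\epsilon \kappa_0 + i\tau|$. Finally, we write the equation as
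\begin{align*}
\epsilon A w = -\tau w_{\xi} - 2 \cos \eta \, (w - A^{-1} w)_{\xi} - a B(w).
\end{align*}
It shows that $w$ is bounded in $H^2$. Every sequence of such zeros therefore has a subsequence along which $(\tau,\epsilon,a)$ converges and $w$ converges in $H^1$. By the same equation, $w$ then converges in $H^2$.
\end{proof}

By the implicit function theorem, the zeros of $F$ near $\chi_{\alpha}$ form an analytic curve which is a graph over the variable $a$. The same holds for $F^S$, and so the two curves coincide. We call this curve the \emph{local branch}. A subset of $(0,\infty)$ will be called \emph{locally finite} if its intersection with every bounded interval is finite.

\begin{proposition}\label{prop-global}
There is a locally finite set $\cale_{\alpha} \subset (0,\infty)$ such that $(z,R)$ admits a wave for every $R \in (R_{\alpha},\infty) \setminus \cale_{\alpha}$. Moreover, $\epsilon$ is not constant on any neighborhood of $\chi_{\alpha}$ in the local branch.
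\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop-curve} to $F^S$ and $\chi_{\alpha}$. This gives a connected analytic one-dimensional manifold $M$, a point $s_* \in M$ and a proper analytic mapping $\gamma = (\tau,\epsilon,a,v) : M \to \calu$. We set $R := 2/(\alpha \epsilon)$ on $M$. By Lemma~\ref{lemma-F}, all sets $\{ s \in M : R(s) \leq R_1 \}$ are compact. By the same lemma, the function $a$ vanishes only at $s_*$, and it changes sign there. Hence $M \setminus \{ s_* \}$ is disconnected. So $M$ is not a circle, and therefore it is not compact. It follows that $R$ is unbounded, and thus $R(M) \supset [R_{\alpha},\infty)$. The identity theorem now gives the second assertion.

The analytic function $\tau$ does not vanish at $s_*$. Therefore it has only finitely many zeros in each compact subset of $M$, and
\begin{align*}
\cale_{\alpha} := \{ R(s) : s \in M \text{ and } \tau(s) = 0 \}
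\end{align*}
is locally finite. If $R(s) \in (R_{\alpha},\infty) \setminus \cale_{\alpha}$, then $\tau(s) \neq 0$ and $a(s) \neq 0$, and $a(s)(\varphi + v(s))$ solves (\ref{profile}).
\end{proof}

\begin{theorem}\label{thm-2}
There is a locally finite set $\cale \subset (0,\infty)$ with the following property. For every $\nu > 0$, every $k \in \bbz^2 \setminus \{ 0 \}$ with $|k|^2$ even, and every $R \in (R_*,\infty) \setminus \cale$, the force $g_{k,R}$ on the square torus has a ghost solution which is a travelling wave.
\end{theorem}

\begin{proof}
We take $\cale := \cale_{1/2}$ and $p := (1+i)k/2 \in \bbz[i]$, and apply Propositions~\ref{prop-global} and \ref{prop-ghost}.
\end{proof}

\begin{example}
The force $g = (\sin 4x_2,0)$ is the one used in \cite{CK,Farazmand,Cadiot}. Up to a translation it equals $g_{k,R}$ with $k = (0,4)$ and $R = 1/(64\nu^2)$. By Theorem~\ref{thm-2} it has a nonstationary, time-periodic travelling wave for every viscosity $\nu \leq 0.045$, with the possible exception of finitely many values or of a sequence tending to zero.
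\end{example}

\section{Arbitrary flat tori and the number of ghost solutions}\label{sec-tori}

In this section we fix the Reynolds number and vary $z$. For large wave vectors this removes both the arithmetic condition and the exceptional set from Theorem~\ref{thm-2}.

\begin{proposition}\label{prop-open}
For every $\bar{R} > R_*$ there are a neighborhood $I$ of $\bar{R}$ and an open disc
\begin{align}\label{disc}
O \subset \{ z \in \bbc : 0 < \re z < 1 \text{ and } 1/2 < \im z < 1 \}
\end{align}
such that $(z,R)$ admits a wave for all $z \in O$ and $R \in I$.
\end{proposition}

\begin{proof}
Let $\alpha_0 \in [1/2,\sqrt{3}/2)$ and $z_0 = 1/2 + i\alpha_0$. The mapping $F$ is defined for all $z$ near $z_0$, and it is real analytic in $z$ as well. By Lemma~\ref{lemma-F} and the implicit function theorem, for $(z,a)$ near $(z_0,0)$ its zeros near $\chi_{\alpha_0}$ are given by analytic functions $\tau(z,a) \neq 0$, $\epsilon(z,a)$ and $v(z,a)$. We set
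\begin{align*}
r(z,a) := \frac{2}{\epsilon(z,a) \im z}.
\end{align*}
Then $(z,r(z,a))$ admits a wave whenever $a \neq 0$.

For $z = 1/2 + i\alpha$ and $a = 0$, Lemma~\ref{lemma-D} gives $P = \pm i$ and $(\varphi + v)_{1,-1} = -iP$. This coefficient is close to one, so that $P = i$. By Proposition~\ref{prop-unique} we conclude that $r(1/2 + i\alpha,0) = R_{\alpha}$. In particular, $R_{\alpha}$ is an analytic function of $\alpha$. As $\alpha \to \sqrt{3}/2$, we have $d_0 \to \infty$, and hence $R_{\alpha} \to \infty$ by Proposition~\ref{prop-unique}. Since $R_{1/2} < \bar{R}$, we can choose $\alpha_0 \in (1/2,\sqrt{3}/2)$ as a zero at which $R_{\alpha} - \bar{R}$ changes sign.

By the second assertion of Proposition~\ref{prop-global}, there is a small $a_1 \neq 0$ with $r(z_0,a_1) \neq \bar{R}$. For $z_1 = 1/2 + i\alpha_1$, with $\alpha_1$ close to $\alpha_0$ and on the appropriate side, the numbers $r(z_1,0) - \bar{R}$ and $r(z_1,a_1) - \bar{R}$ have opposite signs. The same is then true for $r(z,0) - R$ and $r(z,a_1) - R$, for all $z$ in a disc $O$ around $z_1$ and all $R$ in a neighborhood $I$ of $\bar{R}$. The intermediate value theorem provides $a \neq 0$ with $r(z,a) = R$.
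\end{proof}

\begin{theorem}\label{thm-3}
Consider (\ref{NSE}) on any flat torus, with lattice of wave vectors $\Gamma$, and let $I \subset (R_*,\infty)$ be compact. There are constants $c,k_0 > 0$ such that for all $\nu > 0$, $R \in I$ and $k \in \Gamma$ with $|k| \geq k_0$, the force $g_{k,R}$ has at least $c |k|^2$ ghost solutions, no two of which are translates of each other in space and time.
\end{theorem}

\begin{proof}
By compactness we may assume that one disc $O$ from Proposition~\ref{prop-open} serves for all $R \in I$. For large $|k|$, the disc $kO$ contains at least $c|k|^2$ points $p \in \Gamma$. By Proposition~\ref{prop-ghost}, each of them gives a ghost solution $u^p$. If two such points satisfy $p' = mp + nk$ with integers $m,n$, then (\ref{disc}) forces $m = 1$ and $n = 0$. Hence, for $p \neq p'$, the Fourier coefficient at $p'$ vanishes for $u^p$, but not for $u^{p'}$. Translations in space and time preserve this property.
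\end{proof}

\begin{appendix}

\section{Global continuation of analytic curves}\label{app}

The following result is a variant of the analytic continuation theorems in \cite{Dancer,BT}. We include the proof, because we need a curve without end points which passes through its starting point only once. Let $\calu$ be an open subset of a real Banach space, and let $G$ be a real analytic mapping from $\calu$ to a Banach space, whose derivative is Fredholm of index one at every zero. A zero is called \emph{regular} if the derivative is surjective there.

\begin{proposition}\label{prop-curve}
Let $\chi_*$ be a regular zero of $G$. There are a connected, real analytic, one-dimensional manifold $M$ without boundary and an analytic mapping $\gamma : M \to \calu$ with $G \circ \gamma = 0$ such that:
\begin{enumerate}
\item $\gamma$ is proper, that is, preimages of compact subsets of $\calu$ are compact.
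\item $\chi_*$ has exactly one preimage $s_*$, and $\gamma$ maps a neighborhood of $s_*$ diffeomorphically onto a neighborhood of $\chi_*$ in $G^{-1}(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use three facts about germs of complex analytic sets; see \cite{Loj}. Such a germ is a finite union of irreducible germs, each of pure dimension. A proper analytic subgerm of an irreducible germ has smaller dimension. An irreducible germ of dimension one has an injective holomorphic parametrization by $(\bbc,0)$, which is unique up to a biholomorphic change of the parameter.

\emph{Step 1.} Let $\chi$ be a zero. We claim that there are finitely many (possibly no) injective analytic arcs $\gamma_j$, defined on open intervals around $0$, with the following properties. We have $\gamma_j(0) = \chi$ and $\gamma_j'(t) \neq 0$ for $t \neq 0$, the arcs meet only in $\chi$, and near $\chi$ the points $\gamma_j(t)$ with $t \neq 0$ are exactly the regular zeros other than $\chi$. If $\chi$ is regular, the implicit function theorem gives exactly one arc, and we choose it with $\gamma_1'(0) \neq 0$.

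Otherwise, the Lyapunov--Schmidt reduction identifies the zeros near $\chi$, by means of an analytic embedding, with those of an analytic germ $h : (\bbr^{d+1},0) \to (\bbr^d,0)$. The regular zeros correspond to those where $dh$ has rank $d$. We complexify $h$ and discard the irreducible components of its zero set on which the rank is everywhere less than $d$. Each remaining component $C$ has dimension one, the rank equals $d$ on $C \setminus \{ 0 \}$, and distinct remaining components meet only in $0$.

If $C \neq \overline{C}$, then $0$ is the only real point of $C$. If $C = \overline{C}$, then conjugation induces an antiholomorphic involution $\iota$ of the parameter $t \in (\bbc,0)$. After a rotation we have $\iota(t) = \overline{t} + O(|t|^2)$, and in the coordinate $(t + \overline{\iota(t)})/2$ the involution is complex conjugation. So the real points of $C$ are exactly the points with real parameter. This proves the claim.

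\emph{Step 2.} We call the germs of these arcs the \emph{branches} at $\chi$, and we fix a parametrization for each of them. Let $\tilde{M}$ be the set of all pairs consisting of a zero and a branch at it, and let $\gamma : \tilde{M} \to \calu$ be the projection. A regular zero has exactly one preimage. Therefore each arc, restricted to a small interval, lifts to an injective mapping into $\tilde{M}$, and we use these mappings as charts. Two distinct charts overlap only above regular zeros, where both are immersions into the same analytic curve. Hence the changes of charts are analytic. Points above different zeros are separated by $\gamma$, and different branches at the same zero have disjoint small charts. Thus $\tilde{M}$ is a Hausdorff analytic manifold without boundary, and $\gamma$ is analytic.

Every zero which carries a branch is a limit of regular zeros. By Step 1, all such zeros near $\chi$ therefore lie on the arcs at $\chi$. Consequently, every point of $\calu$ has a neighborhood whose preimage is contained in finitely many compact chart intervals. This shows that $\gamma$ is proper. We take for $M$ the connected component of $\tilde{M}$ which contains the preimage of $\chi_*$.
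\end{proof}

\end{appendix}

\end{document}
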